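# A short proof of the handle addition theorem for filtered Seiberg–Witten Floer homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** The last step in the Kutluhan–Lee–Taubes proof of HF = HM identifies two filtered Seiberg–Witten Floer homologies with the balanced Floer homology of the original 3-manifold. This article gives a shorter proof of that theorem, over $\mathbb Z$ and for all four flavors. The main new ingredient is a local positivity statement that only needs the energy to be a small multiple of $r^2$. With it, no self-dual harmonic forms have to be constructed on cobordisms, and the zero locus of the spinor does not have to be analyzed.

## 1. Introduction

Kutluhan, Lee and Taubes pass from Heegaard Floer homology to Seiberg–Witten Floer homology in three stages. The first two [I–IV] lead to a filtered Seiberg–Witten Floer homology of an auxiliary manifold. The third, which is the main theorem of [V], leads back to the original manifold. This article reproves the third stage. The equivalence HF = HM then follows from [I–IV] as in [V, §1.2].

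### 1.1 The theorem and the plan of the proof

Let $M$ be a closed, connected, oriented 3-manifold with a Spin$^c$ structure $\mathfrak s$. Let $P$ be $S^1\times S^2$ with $\langle c_1,[S^2]\rangle=2$, and let $\gamma=S^1\times\{\mathrm{pt}\}\subset P$. Set
$$Y_0=M\#P,\qquad Y=Y_0\#\,g(S^1\times S^2),$$
with $c_1=0$ on the last $g$ summands. Write $\mathbf A_\dagger(Z)=\mathbb Z[U]\otimes\bigwedge^*(H_1(Z)/\mathrm{Tors})$. Section 3.1 recalls the filtered Floer homologies $\mathrm{HMT}^\circ$ of $Y_0$ and $\mathrm H^\circ(Y)$ of $Y$, where $\circ=-,\infty,+,\wedge$.

**Theorem 1.1** ([V, Theorem 1.1]).

1. *There are isomorphisms of $\mathbf A_\dagger(Y)$-modules $\mathrm H^\circ(Y)\simeq \mathrm{HMT}^\circ\boxtimes H_*(S^1)^{\boxtimes g}$.*
2. *The class $[\gamma]$ acts trivially on $\mathrm{HMT}^\circ$. As $\mathbf A_\dagger(M)$-modules, the four flavors of $\mathrm{HMT}^\circ$ are isomorphic, in order, to $\widehat{HM}$, $\overline{HM}$, $\check{HM}$ and $\widetilde{HM}$ of $(M,\mathfrak s,c_b)$.*

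*The isomorphisms preserve relative gradings and both fundamental exact sequences.*

The isomorphisms come from handle cobordisms, and the difficulty is to show that their maps preserve the filtration. This occupies Sections 7–9 of [V], which is the only earlier proof known to me; see also the survey [L2]. Three arguments replace those sections.

* Section 6 bounds the spectral flow using the Cwikel–Lieb–Rozenblum inequality and one energy identity. This replaces the description of the vortex lines near the zeros of the perturbation.
* Section 7 proves positivity from one pointwise inequality, integrated over a fixed Kähler region.
* Section 8 joins the relevant perturbations by paths of $L^2$ minimizers. Traversing these paths slowly replaces the construction of special metrics and forms on cobordisms.

The topological outline is not new. The filtration and the algebra of Section 4 are due to Lee [L1]. The cobordisms and the surgery argument of Section 5 are those of [V], which follows Fukaya [F] and Donaldson [D]. A mod 2 connected sum formula without filtration is in [Lin]. I treat the $g$ handles at once, and I deal with the reducibles on $M$ by an action filtration.

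The Weitzenböck estimates follow Taubes [T1, T2], and the form $T$ of Section 7 appears in [V, §8.2]. Using it to bound curvature in a weak norm is the Jacobian estimate of Ginzburg–Landau theory [JS]. Taming a 2-form by a closed 1-form is used in [IV, V] and goes back to Calabi and Sullivan. The homotopy $u\,d/du$ in Section 5.3 is familiar from Zemke's work [Z].

### 1.2 Notation and conventions

The symbol $c_0$ denotes a constant greater than 1, independent of $r$ and of the solution, which may grow from line to line. The symbols $O$ and $o$ refer to $r\to\infty$.

No lemma of [V] is used. The Floer theory is that of [KM]. The two facts needed about the particular geometry of $Y$ come from [IV] and are stated in (3.1).

## 2. Background on Seiberg–Witten Floer theory

### 2.1 The equations

Let $Z$ be a Spin$^c$ Riemannian 3-manifold and $w$ a closed 2-form representing $c_1$. For a Spin$^c$ connection $A$, let $F$ be $\frac i2$ times the curvature of its determinant. Write $F=F_0+da$, where the real 1-form $a$ measures the difference from a reference connection.

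Let $\rho$ be Clifford multiplication, normalized so that real 1-forms act by Hermitian maps. Define $q(\Psi)$ by $v\cdot q(\Psi)=\langle\rho(v)\Psi,\Psi\rangle$, so that $|q(\Psi)|=|\Psi|^2$. The equations
$$*F+q(\Psi)=r{*w},\qquad D_A\Psi=0\tag{2.1}$$
describe the critical points of
$$\mathfrak a=\tfrac12\int a\wedge da+\int a\wedge(F_0-rw)+\int\langle\Psi,D_A\Psi\rangle .$$
They are balanced for $r=\pi$ and negative monotone for $r>\pi$.

On $\mathbb R\times Z$ write $F=ds\wedge e+*B$. The instanton equations are
$$e+B+q(\Psi)=r{*w},\qquad \nabla_s\Psi+D_A\Psi=0.\tag{2.2}$$
Set $\mathcal G=|e|^2+|\nabla_s\Psi|^2$. Then $-d\mathfrak a/ds\ge\int_Z\mathcal G$, and the Weitzenböck formula reads
$$\nabla^*\nabla\Psi+\big(|\Psi|^2-r\rho(*w)+\tfrac14\mathrm{scal}\big)\Psi=0.\tag{2.3}$$

Let $\mathfrak f$ be the spectral flow of the extended Hessian from a fixed reference operator. The function $\mathfrak a^{\mathfrak f}=\mathfrak a+2\pi(r-\pi)\mathfrak f$ is gauge invariant. On a fixed cobordism, an instanton between irreducibles $\mathfrak c_-$ and $\mathfrak c_+$ has index $\mathfrak f(\mathfrak c_+)-\mathfrak f(\mathfrak c_-)+O(1)$.

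Transversality requires further perturbations, which are omitted from the formulas. On ends and necks where $w\equiv0$ they are fixed before $r$, and they change $\mathfrak a$ by $O(1)$. Elsewhere they are chosen after $r$, so small that they affect each estimate by less than $r^{-20}$ per unit of time. A fixed exact perturbation vanishing on the set $K$ below, as is also allowed in [V], is absorbed by the error terms.

### 2.2 Floer complexes and cobordism maps

**Part 1: The complexes.** A balanced perturbation gives complexes $\hat C=C^o\oplus C^u$, $\check C=C^o\oplus C^s$ and $\bar C=C^s\oplus C^u$. They are related by chain maps $i,j,p$, where $j=\mathrm{diag}(1,-\bar\partial^s_u)$. The cone of $p:\hat C\to\bar C$ is homotopy equivalent to $\check C$ [KM, Proposition 22.2.1]. By definition, $\widetilde{HM}$ is the homology of the cone of $U$ on $\hat C$.

Before the blow-up ("downstairs") there are finitely many critical points. Each reducible one gives a tower $\{a_k\}_{k\in\mathbb Z}$, with $a_k$ stable for $k\ge0$ and unstable otherwise. The reducible trajectories from $a_k$ to $a_l$ that are constant downstairs have dimension $2(k-l)$. They contribute $a_k\mapsto\pm a_{k-1}$ to $U$.

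Filtering by the value of $\mathfrak a$ therefore shows that
$$U\text{ is bijective on }\bar C\text{ and locally nilpotent on }\check C.\tag{2.4}$$

If $c_1$ is not torsion, a continuation map identifies $\widehat{HM}(c_b)$ with the negative monotone Floer homology. Also, $\check{HM}(c_b)$ is the Floer homology for exact perturbations [KM, Theorems 31.5.1 and 31.1.1].

**Part 2: Marked points.** A cobordism without reducible solutions gives a map from the hat complex to the check complex by counting isolated solutions. Its hat map is this map followed by $j$. One-parameter families give chain homotopies, and stretching a neck gives composition. These statements rest on the compactness and gluing theorems [KM, Theorems 24.6.2 and 24.7.2, §§25–26], which allow several ends.

Let $\lambda$ be a loop in the cobordism, or a line of the form $\mathbb R\times\{\mathrm{pt}\}$ along ends and necks. For $x\in\lambda$ choose a generic section $\sigma_x$ of the base point line bundle at $x$. It should depend only on the blown-up configuration near $x$, and be translation invariant along ends and necks. To *mark* $\lambda$ is to count pairs $(\mathfrak d,x)$, with $\mathfrak d$ a solution and $\sigma_x(\mathfrak d)=0$. This lowers dimension by one. Marking a loop inserts its homology class. Marking $\mathbb R\times\{\mathrm{pt}\}$ in a cylinder and dividing by translations gives $U$.

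The sections do not vanish at critical points. So the codimension one strata of a marked moduli space are the usual ones, with each marked point assigned to one of the pieces. The identities of [KM] thus hold for marked counts, with $\partial$ replaced by $\partial+yU$. Here $y$ is an odd variable with $y^2=0$, which records that the marked point has been used.

The action of a class in $H_1$ can also be computed by weighting each trajectory in the differential by a 1-cocycle on configuration space. These weights add under gluing. So all the maps just described intertwine the actions of homologous classes, up to homotopies defined by the same moduli spaces.

## 3. The filtered Floer homologies

### 3.1 The 3-manifolds and their complexes

Give $P=(\mathbb R/\ell\mathbb Z)\times S^2$ the product metric, with circle coordinate $t$ and unit round sphere. Let $\omega$ be the area form of $S^2$, and set $w_P=\omega/2\pi$. For an interval $I$ and a disk $D$ put
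$$K=(I\times S^2)\cup(S^1\times D)\subset P.$$
A metric or 2-form is *standard on $K$* if it agrees there with that of $P$. We may shrink $I$ and $D$ at will.

In [V, §§3.2, 3.6], both $Y_0$ and $Y$ carry a metric and a form $w$ that are standard on the same $K$. On $Y_0$, the form $w$ is harmonic with nondegenerate zeros; the proof below applies to any such data. For $Y$ we use the following, from (1.5), Lemma 2.5 and Proposition 2.7 of [IV].

> **(3.1)** There is a closed 1-form $\upsilon$ on $Y$ with $\upsilon\wedge w>0$ off finitely many circles. There is $\delta>0$ such that all solutions of (2.1) on $Y$ have $|\mathfrak a^{\mathfrak f}|\le r^{2-\delta}$ for large $r$.

On $M$ take $w=0$ if $c_1(\mathfrak s)$ is torsion. Otherwise take a metric for which the harmonic form $w$ has nondegenerate zeros [Ho]. The four manifolds $Y,Y_0,P,M$, with these data, are the *allowed ends*.

On $K$ write $\Psi=(\alpha,\beta)$ according to the $\pm1$ eigenspaces of $\rho(dt)$. Then $\alpha$ is a section of a line bundle $E$ that has degree zero on the spheres. For large $r$, solutions of (2.1) have $|\alpha|^2$ close to $r|w|$ along $\gamma$, by Proposition 3.1. So an instanton $\mathfrak d$ on a cobordism containing $\mathbb R\times K$ has a well-defined algebraic number $n(\mathfrak d)$ of zeros of $\alpha$ on $\mathbb R\times\gamma$.

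This number equals $\mathrm x(\mathfrak c_+)-\mathrm x(\mathfrak c_-)$. Here $\mathrm x$, the modified holonomy of [V], is the winding number of $\alpha|_\gamma$ in a fixed trivialization.

Count each instanton with weight $u^{n(\mathfrak d)}$. This gives a free complex over $\mathbb Z[u,u^{-1}]$. If all weights have $n\ge0$, it comes from a free $\mathbb Z[u]$-complex $C$. The *four flavors* of such a complex are the homologies of
$$C,\qquad C[u^{-1}],\qquad C[u^{-1}]/C,\qquad C/uC.$$
The two evident short exact sequences give the fundamental exact sequences. The four flavors of $C(Y_0)$ are $\mathrm{HMT}^\circ$, and those of $C(Y)$ are $\mathrm H^\circ(Y)$. By the five lemma, a $\mathbb Z[u]$-linear quasi-isomorphism of free complexes identifies the four flavors and both sequences.

### 3.2 Positivity on cobordisms

The next three propositions are proved in Sections 7.1, 6.2 and 8 respectively.

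**Proposition 3.1.** *There is $\varepsilon_0>0$, depending only on $K$, such that the following hold for large $r$. Solutions of (2.1) on $K$ have $|\alpha|^2\ge\frac34r|w|$ near $\gamma$. An instanton with $\int_{\mathbb R\times K}\mathcal G\le\varepsilon_0r^2$ has $n\ge0$.*

**Proposition 3.2.** *Let $w$ be harmonic with nondegenerate zeros. Each solution of (2.1) is gauge equivalent to one with $\mathfrak a=o(r^2)$ and $\mathfrak f=o(r)$. If the data are standard on $K$, then $\mathrm x=o(r)$ in the same gauge.*

Call a smooth closed 2-form $w$ *tame* if there is a smooth closed 1-form $\upsilon$ such that, almost everywhere, either $\upsilon\wedge w>0$ or both forms vanish. The forms on the allowed ends are tame. For a 1-form $b$ set
$$c(w,b)=\inf_{\upsilon}\int\big(|b\wedge w|-\upsilon\wedge w\big)_+ ,$$
the infimum being over smooth closed 1-forms. The *cost* of a path $w_\tau$ with $\partial_\tau w_\tau=db_\tau$ is $\int c(w_\tau,b_\tau)\,d\tau$.

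**Proposition 3.3.** *Let $w,w'$ be cohomologous tame forms, standard on a neighborhood of $K$. They are joined by smooth paths of arbitrarily small cost that are standard on $K$. The same holds with $K$ empty.*

Our cobordisms are concatenations of product cylinders and two kinds of moves, all standard on $\mathbb R\times K$.

* A *slow move* is $[0,L]\times Z$ with the product metric and with $w=w_{s/L}$ in (2.2). The path is stationary near its endpoints.
* A *local move* is a cobordism $([0,1]\times Z')\cup X'$, where the interior of $Z'$ contains $K$ and the support of $w$. On the first piece the metric is $ds^2+g_s$ and $w$ is independent of $s$. On $X'$ the topology and metric are arbitrary and $w=0$.

In a *family* of such cobordisms the data range over a compact set. The only exceptions are the lengths of the product cylinders, and of necks of positive scalar curvature in $X'$, which are unrestricted.

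**Proposition 3.4.** *There is $\varepsilon>0$ with the following property. Fix finitely many paths of cost less than $\varepsilon$, and then take $L$ large. Fix a family with at most four slow moves, each along a segment of one of these paths, in either direction. Assume that each side of the cobordism is $Y_0$ or $Y$, or that each side is $Y_0$ or $M\sqcup P$. Then for large $r$, all instantons of index at most $g+4$ have $n\ge0$.*

This is proved in Section 7.2. Applied to product cylinders, it shows that $C(Y_0)$ and $C(Y)$ are defined. It also shows that all maps and homotopies in Section 5 are defined over $\mathbb Z[u]$, since only finitely many families occur there. In particular, a slow move followed by its reverse can be *cancelled* by a homotopy that turns back earlier and earlier.

## 4. The balanced homologies from a single complex

On $P$, equation (2.1) has a single solution, with $\beta=0$ and $\alpha$ constant, and it is nondegenerate [D1]. Instantons on $\mathbb R\times P$ have index $2n$. So $C(P)=\mathbb Z[u]$ has zero differential, and $U=ku$ for an integer $k$.

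Positive scalar curvature gives $\check{HM}(P,c_b)=0$. By Part 1 of Section 2.2, $U$ is then invertible on $\overline{HM}(P,c_b)\simeq\widehat{HM}(P,c_b)\simeq\mathbb Z$. Hence $k=\pm1$. We fix the sign of $u$ so that $U=u$ on $P$.

Mark one line in each component of $\mathbb R\times(M\sqcup P)$, allowing one marked point in all. The resulting hat complex is
$$S=\hat C(M)[u]\otimes\mathbb Z\{1,y\},\qquad \partial_S=\hat\partial+y(U-u).$$

**Proposition 4.1.** *The four flavors of $S$ are $\widehat{HM},\overline{HM},\check{HM},\widetilde{HM}$ of $(M,\mathfrak s,c_b)$. This identification takes $u$ to $U$ and respects relative gradings, the $H_1(M)$ action and both exact sequences.*

*Proof.* Form $\hat S,\bar S,\check S$ in the same way from the balanced complexes. Send $yu^kc$ to $U^kc$, and send terms without $y$ to zero. This is a quasi-isomorphism from each of the three to the corresponding Floer complex, and it takes $u$ to $U$.

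In the torsion case $S=\hat S$. Otherwise the marked continuation map is a quasi-isomorphism between them. So we may work with $\hat S$.

The marked versions of $i,j,p$ identify $\check S$ with the cone of $p:\hat S\to\bar S$. By (2.4), both arrows in
$$\hat S[u^{-1}]\xrightarrow{\ p\ }\bar S[u^{-1}]\longleftarrow\bar S$$
are quasi-isomorphisms, and they commute with the maps from $\hat S$. So the triangle of $\hat S\to\hat S[u^{-1}]$ is isomorphic to the triangle $\hat S\to\bar S\to\check S$.

Finally, $\hat S/u\hat S$ is the cone of $U$ on $\hat C$. The quasi-isomorphism of the first paragraph carries the second exact sequence to that of this cone. All these maps are defined with the cocycle weights of Section 2.2, so they respect the $H_1(M)$ action. ∎

## 5. Filtered Floer homology under connected sum

### 5.1 Surgery on a loop

**Lemma 5.1.** *Let $\lambda$ be a loop in the piece $X'$ of a local move. Assume that it is primitive in the first homology of the cobordism modulo torsion. Then the map with $\lambda$ marked is homotopic over $\mathbb Z[u]$, up to sign, to the map of the cobordism obtained by surgery on $\lambda$.*

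*Proof.* The two cobordisms are obtained from a common piece without reducibles by filling in $S^1\times S^2$, with $S^1\times B^3$ or with $D^2\times S^2$. The hypothesis makes the gluing of Spin$^c$ structures unique.

Give the fillings positive scalar curvature and stretch the neck. In the limit, each map is the map of the common piece applied to the relative invariant of the filling in $\hat C(S^1\times S^2)$.

The fillings carry only flat reducibles, with invertible Dirac operator. There is one on $D^2\times S^2$. There is a circle of them on $S^1\times B^3$, which the marking cuts down algebraically to one point. So each invariant is, up to sign, the generator $a_{-1}$ over the minimum of the Morse function on the circle of flat connections. ∎

### 5.2 Proof of Theorem 1.1 (1)

Choose a map $Y\to Y_0$ that collapses the $g$ punctured summands to points, is a diffeomorphism elsewhere, and is the identity near $K$. Choose a similar map $Y_0\to Y_0$ that collapses $g$ balls. The pull-backs of $w$ are tame, as one sees by pulling back $*w$. They are related by a local move that attaches $g$ 1-handles.

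Join both pull-backs to the given forms using Proposition 3.3. This gives a cobordism from $Y_0$ to $Y$. Let $h$ be its map, and let $\bar h$ be the map of its reverse. Let $\xi_1,\dots,\xi_g$ be the circles of the summands. For $J\subset\{1,\dots,g\}$ put $\xi_J=\prod_{i\in J}\xi_i$.

In the cobordism for $\bar hh$, cancel the two middle slow moves. Surgery on the $\xi_i$ then gives a product, after which the outer slow moves cancel too.

The cobordism for $h\bar h$ becomes a product in the same way, by surgery on the $g$ loops formed by the cores of the handles and their mirror images. The $i$-th loop is homologous to the outgoing $\xi_i$ minus the incoming $\xi_i$. So Lemma 5.1 gives, on all four flavors,
$$\bar h\,\xi_1\cdots\xi_g\,h=\pm1,\qquad \sum_J\pm\,\xi_J\,h\bar h\,\xi_{J^c}=1.\tag{5.1}$$

Consider the map
$$\textstyle\bigwedge^*(\xi_1,\dots,\xi_g)\otimes\mathrm{HMT}^\circ\to\mathrm H^\circ(Y),\qquad \xi_J\otimes x\mapsto\xi_Jh(x).$$
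It is homogeneous and $\mathbf A_\dagger(Y)$-linear, and it commutes with $u$ and with the exact sequences. It is onto by the second identity in (5.1).

Suppose that $\sum\xi_Jh(x_J)=0$ and that $J$ is minimal with $x_J\neq0$. Applying $\bar h\xi_{J^c}$ gives $x_J=0$ by the first identity, a contradiction. So the map is an isomorphism. Since $H_*(S^1)^{\boxtimes g}$ is the free rank one module over this exterior algebra, (1) follows. ∎

### 5.3 Proof of Theorem 1.1 (2)

Pull back the forms on $M$ and $P$ by maps that collapse a ball in each, away from $K$. Forming the connected sum inside these balls gives a tame form on $Y_0$. Attaching a 3-handle is then a local move from $Y_0$ to $M\sqcup P$.

Add slow moves on both sides to reach the allowed ends. Mark the line that runs through the 3-handle from the $M$ end to the $P$ end. This cobordism and its reverse give
$$V:C(Y_0)\to S,\qquad V^\dagger:S\to C(Y_0).$$

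**Proposition 5.2.** *$V^\dagger V$ is homotopic to $\pm1$, and $VV^\dagger$ is a quasi-isomorphism.*

Granted this, $V$ is a quasi-isomorphism that commutes with the $H_1(M)$ action. Proposition 4.1 now gives the isomorphisms in (2).

The geometric $U$-map on $C(Y_0)$ is homotopic to $u$. To see this, mark a second line, from the $Y_0$ end to the $P$ end. Instantons on $\mathbb R\times P$ have even index, so no isolated one carries both marked points. The count is therefore a homotopy between $VU$ and $uV$. Compose it with $V^\dagger$.

Finally, $n$ is a cocycle representing the class of $\gamma$. So $[\gamma]$ acts by the commutator $[u\frac d{du},\partial]$. As $u\frac d{du}$ preserves $C(Y_0)$ and $uC(Y_0)$, this action vanishes on all four flavors. This proves (2). ∎

*Proof of Proposition 5.2.* There are five steps.

*Step 1.* In the cobordism for $V^\dagger V$, cancel the middle slow moves. The marked lines join into a loop that meets the hypersurface $M$ once, and surgery on this loop gives a product. Lemma 5.1 proves the first assertion.

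*Step 2.* After the same cancellation, the cobordism for $VV^\dagger$ is $(\mathbb R\times M)\#(\mathbb R\times P)$. It has two marked lines, one joining the incoming ends and one joining the outgoing ends. Each crosses the $S^3$ neck once.

Let $N$ be the map for a long neck. Its $y\to1$ entry has no marked point. Its $1\to1$ and $y\to y$ entries have one each.

Let $P^\circ$ and $M^\circ$ be the two punctured summands, with $S^3$ outgoing from $P^\circ$ and incoming to $M^\circ$. Let $\{s_i\}$ be the tower of $S^3$. As the neck is stretched, solutions converge to broken ones. These consist of a solution on $P^\circ$ with limit $s_i$, trajectories from $s_i$ to $s_j$, a solution on $M^\circ$ with limit $s_j$, and trajectories on the other ends.

Capping either summand with a 4-ball gives a cobordism whose map is homotopic to the identity. We record three facts.

* Solutions on $P^\circ$ are irreducible, so $i\ge0$. Their moduli space has dimension $2n-2i$. For $n=i=0$, capping shows that the count is $\pm1$.
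* A moduli space on $M^\circ$ has dimension $2(j+1)$ more than the corresponding one on $\mathbb R\times M$. Irreducible solutions have $j\le-1$.
* The unparametrized trajectories from $s_0$ to $s_{-1}$ form a circle, whose marked count is $\pm1$.

*Step 3.* Suppose that $c_1(\mathfrak s)$ is not torsion. Then $M^\circ$ has no reducibles, so $j\le-1$ and every limit has index at least 1. Thus the $y\to1$ entry of $N$ vanishes.

In index 1, the limit consists of isolated solutions on $P^\circ$ and $M^\circ$, joined by a trajectory from $s_0$ to $s_{-1}$. The marked point must lie on that trajectory. So each diagonal entry of $N$ is homotopic, up to sign, to the map of the capped $M^\circ$. Hence $N$ is a quasi-isomorphism.

*Step 4.* Suppose that $c_1(\mathfrak s)$ is torsion. Then $S$ is $\mathbb Z$-graded and bounded above, and $\deg u=-2$. So it suffices to prove that $N$ is a quasi-isomorphism modulo $u$, and we consider only $n=0$. I claim that the data on $M^\circ$ can be chosen with the following property.

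> **(5.2)** A solution on $M^\circ$ runs downstairs from $\mathfrak c$ to $\mathfrak c'$ only if $\mathfrak c'=\mathfrak c$ or $\mathfrak a(\mathfrak c')<\mathfrak a(\mathfrak c)$. The same holds throughout a deformation of the capped $M^\circ$ to the translation invariant cylinder.

Here $\mathfrak a$ includes the perturbation. Take the metric on $M$ to be flat near the puncture, and cut off the perturbation in a slab $|s|\le\delta$. Replace a ball of radius $\varrho\ll\delta$ by a scaled copy of a fixed model. The model is a cylindrical $S^3$ end, or that end capped at some length, or a member of a fixed path from such a cap to the flat ball.

The energy is bounded uniformly in $\varrho$, because $\mathfrak a$ is single valued and $\int\mathrm{scal}_-^2$ is scale invariant. By compactness and removal of singularities, solutions converge off the puncture as $\varrho\to0$ to broken solutions on $\mathbb R\times M$. As $\delta\to0$ the cut-off tends to 1 boundedly and in measure, so these converge to broken trajectories downstairs. The same holds for any cut-off between this one and 1. There are finitely many critical points downstairs, so (5.2) follows. These choices do not involve $r$.

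Count the solutions from a generator to itself along the deformation in (5.2), using reducible solutions if the generator is reducible. Any trajectory that breaks off is constant downstairs and so has even index. The count is therefore constant. It follows that

> **(5.3)** the count on $M^\circ$ with limit $s_{-1}$, from any generator to itself, is $\pm1$.

*Step 5.* Order the critical points downstairs compatibly with $\mathfrak a$. This gives a finite filtration of $S/uS$, which $N$ preserves by (5.2). It remains to examine the graded pieces.

An irreducible $\mathfrak c$ contributes $\mathbb Z\{\mathfrak c,y\mathfrak c\}$. The argument of Step 3, with (5.3), shows that $N$ multiplies both generators by $\pm1$.

A reducible contributes the generators $a_k$ and $ya_k$ for $k\le-1$, with $\partial_Sa_k=\pm ya_{k-1}$. The homology is generated by $ya_{-1}$. The marked version of $j$ sends $a_0$ to $\pm ya_{-1}$. So we must show that the unmarked count from $a_{-1}$ to $a_0$ on the connected sum is $\pm1$.

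In a limit, the piece on $M^\circ$ has limits $s_j,a_k,a_l$ with $j\le0$ and $k<0\le l$. Its moduli space has dimension $2(k-l+j+1)$ if it is reducible, and one more if it is irreducible. In the latter case $j\le-1$. The only nonnegative dimension is that of the reducible space with $(j,k,l)=(0,-1,0)$. This space is not boundary-obstructed, so it glues to the solutions on $P^\circ$.

To count it, take the 2-dimensional reducible space with $(j,k,l)=(0,-1,-1)$. Mark a line from the $S^3$ end to the outgoing end. The resulting 1-manifold has two kinds of ends. In one, a marked trajectory from $a_0$ to $a_{-1}$ breaks off, and these ends give the desired count up to sign. In the other, a marked trajectory from $s_0$ to $s_{-1}$ breaks off, and these give $\pm1$ by (5.3).

So $N$ is a quasi-isomorphism on every graded piece, and hence on $S/uS$. ∎

## 6. Estimates for solutions

### 6.1 Local bounds

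**Lemma 6.1.** *Fix an $r$-independent metric $ds^2+g_s$ and forms $w_s$ on a region. On any compact subset of its interior, solutions obey*
$$|\Psi|^2\le r|w|+c_0r^{2/3},\qquad\|\nabla\Psi\|_2\le c_0r,\qquad \|e+B-r\theta\,{*w}\|_1=o(r),$$
*where $\theta$ is a function with $0\le\theta\le1$ that depends on the solution.*

*Proof.* By (2.3),
$$\tfrac12d^*d|\Psi|^2+|\nabla\Psi|^2+(|\Psi|^2-r|w|-c_0)|\Psi|^2\le0.$$
On a ball of radius $\varrho$, the maximum principle with a cut-off bounds $|\Psi|^2$ at the center by $r\sup|w|+c_0\varrho^{-2}$. Taking $\varrho=r^{-1/3}$ gives the first bound. Integrating against a fixed cut-off gives the second.

Where $w\ne0$, split $\Psi=(\alpha,\beta)$ into eigenvectors of $\rho(*w)$. Pair (2.3) with a cut-off times $(|w|-\rho(*w))\Psi=2|w|\beta$. This multiplier is nonnegative and Lipschitz, so
$$r\int|w|^2|\beta|^2\le c_0\int\big(|\Psi||\nabla\Psi|+|\Psi|^2\big)\le c_0r^{3/2}.$$
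Together with the first bound, used where $|w|$ is small, this gives $\|\beta\|_2^2=o(r)$. The last assertion follows from (2.2), since $q(\Psi)=|\alpha|^2{*w}/|w|+O(|\beta||\Psi|)$. ∎

### 6.2 The spectral flow

**Lemma 6.2.** *Let $H$ be self-adjoint with compact resolvent, and let $Q$ be bounded and self-adjoint. Suppose that $\|Q\phi\|+\|\phi\|\le\frac14\|H\phi\|$ on a subspace of codimension $N$. Then the spectral flow from $H$ to $H+Q$ is at most $c_0(N+1)\log(2+N+\|Q\|)$ in absolute value.*

*Proof.* Both $H$ and $H+Q$ have at most $N$ eigenvalues in $[-2,2]$. Choose $z\in[-1,1]$ at distance at least $1/(2N+2)$ from the spectrum of $H$. Up to an error of $2N$, we may count crossings of the level $z$.

A crossing of $H+\tau Q$ is an eigenvalue $-1/\tau$ of the compact operator $\mathcal K=Q(H-z)^{-1}$. We have $\|\mathcal K\|\le(2N+2)\|Q\|$, and all but $N$ singular values of $\mathcal K$ are at most $\frac13$. If $m>N$ eigenvalues have modulus at least 1, then Weyl's product inequality gives $1\le\|\mathcal K\|^N3^{N-m}$. ∎

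The subspace will come from the magnetic Cwikel–Lieb–Rozenblum inequality [RS]. For $\mathcal V\ge0$ on a closed 3-manifold, it gives
$$\int|\nabla_A\phi|^2\ge\int\mathcal V|\phi|^2\quad\text{on a subspace of codimension at most }c_0\int(1+\mathcal V)^{3/2},\tag{6.1}$$
with $c_0$ independent of $A$. This form follows from the Euclidean one by a partition of unity.

*Proof of Proposition 3.2.* Choose the gauge so that $a$ is coclosed with bounded harmonic part.

*Step 1.* Since $*w$ is closed, $\int F\wedge*w$ is a topological constant. Integrating the Weitzenböck formula gives
$$\int|\nabla\Psi|^2+|F|^2=r\int F\wedge*w+O(r)=O(r).\tag{6.2}$$
Hence $\|a\|_{L^2_1}=O(r^{1/2})$ and $\mathfrak a=O(r^{3/2})$. Averaging the winding number of $\alpha$ over circles parallel to $\gamma$ gives
$$|\mathrm x|\le c_0(1+\|a\|_1+r^{-1/2}\|\nabla\Psi\|_1)=O(r^{1/2}).$$

*Step 2.* We have $d\,\mathrm{Im}\langle\Psi,\nabla\Psi\rangle=-|\Psi|^2F+O(|\nabla\Psi|^2+|\Psi|^2)$. By (2.1), $\big||\Psi|^2-r|w|\big|\le|F|$. So (6.2) gives $|w|F=dJ+F'$, with $\|J\|_2$ and $\|F'\|_1$ bounded.

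Split a 1-form $\xi$ with $\|\xi\|_{C^1}\le1$ as
$$\xi=\frac{|w|\,\xi}{|w|+\lambda}+\frac{\lambda\,\xi}{|w|+\lambda}.$$
The zeros of $w$ are nondegenerate, so $1/|w|\in L^2$. Therefore $|\int F\wedge\xi|\le c_0(\lambda^{-2}+\lambda r^{1/2})$. Taking $\lambda=r^{-1/6}$ gives $\|a\|_{L^2_{-2}}=O(r^{1/3})$. Interpolation with Step 1 gives
$$\|a\|_3\le c_0\|a\|_{L^2_{1/2}}\le c_0r^{17/36}.\tag{6.3}$$

*Step 3.* The extended Hessian $H$ at any configuration $(A,\Psi)$ obeys the Weitzenböck inequality
$$\|H\phi\|^2\ge\int|\nabla_A\phi|^2+c_0^{-1}|\Psi|^2|\phi|^2-c_0(1+|F|+|\nabla\Psi|)|\phi|^2;$$
see [T2, §5] or [IV, (A.12)].

First move linearly from the reference connection to $A$, with zero spinor, in $\lceil r^{2/9}\rceil$ equal steps. By (6.1)–(6.3), Lemma 6.2 applies to each step with
$$N\le c_0\int\big(1+|F|+r^{-4/9}|a|^2\big)^{3/2}\le c_0r^{3/4}.$$

Then move along $(A,\tau\Psi)$, $0\le\tau\le1$, in steps of length $c_0^{-1}(\tau+r^{-1/2})$. There are $O(\log r)$ steps. The term $\tau^2|\Psi|^2|\phi|^2$ absorbs the increment up to a bounded potential, so each step has
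$$N\le c_0\int(1+|F|+|\nabla\Psi|)^{3/2}\le c_0r^{3/4}.$$

Throughout, $\|Q\|\le c_0r$ by Lemma 6.1. Thus $|\mathfrak f|\le c_0r^{35/36}\log r$. ∎

## 7. Instantons on cobordisms

### 7.1 Proof of Proposition 3.1

The proof has six steps and takes place entirely in $\mathbb R\times K$. For $1\le\sigma\le5$, let $I_\sigma$ and $D_\sigma$ be $I$ and $D$ scaled by $\sigma/5$, and define $K_\sigma$ from them. In this subsection $F$ denotes the real curvature of $E$, which is the previous $F$ minus $\frac12\omega$.

*Step 1.* Put $R=(r-\pi)/2\pi$ and $\nu=R-|\alpha|^2$. Use an orthonormal frame whose first two vectors are $\partial_s$ and $\partial_t$. On this Kähler region the equations say that
$$F_{12}+F_{34}=\nu+|\beta|^2,\qquad |\bar\partial_A\alpha|\le c_0|\nabla\beta|,$$
and that the other two components of $F^+$ are $O(|\alpha||\beta|)$. Set
$$\mathcal E=|F|^2+|\nabla\Psi|^2+R|\beta|^2,\qquad\mathcal E_\beta=|\nabla\beta|^2+R|\beta|^2.$$
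Away from $\partial K$, Lemma 6.1 gives $|\Psi|^2\le c_0R$, and so $\nu^2\le c_0\mathcal E$.

The splitting of the spinor bundle is parallel, so (2.3) gives $\nabla^*\nabla\beta+(R+1+|\Psi|^2)\beta=0$. Thus $\int\chi^2\mathcal E_\beta\le c_0\int|d\chi|^2|\beta|^2$ for any cut-off $\chi$. Each use of this inequality gains a factor $R^{-1}$. Repeating it gives, for every $j$,
$$\int_{[j,j+1]\times K_4}\mathcal E_\beta\le R^{-10}.\tag{7.1}$$

*Step 2.* Let $J=\mathrm{Im}(\bar\alpha\nabla\alpha)$ and $T=RF+dJ$. The 2-form $T$ is closed and has integral zero on the spheres. It equals $-d(\nu J/|\alpha|^2)$ where $\alpha\neq0$. Its components are
$$T_{kl}=\nu F_{kl}+2\,\mathrm{Im}(\overline{\nabla_k\alpha}\,\nabla_l\alpha).$$
In particular $|T|\le c_0\mathcal E$. Define
$$\begin{aligned}\mathcal E_1&=F_{12}^2+F_{13}^2+F_{14}^2+|\nabla_1\alpha|^2+|\nabla_2\alpha|^2,\\ \mathcal E_2&=F_{34}^2+F_{13}^2+F_{14}^2+|\nabla_3\alpha|^2+|\nabla_4\alpha|^2,\end{aligned}$$
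so that $\mathcal E\le c_0(\mathcal E_1+\mathcal E_2+\mathcal E_\beta)$.

Identify 4-forms with functions, and work modulo terms of size $c_0(\mathcal E_\beta\mathcal E)^{1/2}$. Then $\frac12F\wedge F=F_{12}F_{34}-F_{13}^2-F_{14}^2$. We may also replace $\nu$ by $F_{12}+F_{34}$ in $T$, and treat $\alpha$ as holomorphic. This gives
$$T_{12}=\mathcal E_1+\tfrac12F\wedge F,\qquad T_{34}=\mathcal E_2+\tfrac12F\wedge F,\qquad |T_{kl}|\le c_0(\mathcal E_i\mathcal E)^{1/2}.\tag{7.2}$$
The last bound holds for $k\le2<l$ and for both $i=1,2$.

*Step 3.* Fix a function $\varphi$ on $S^1$ with $\varphi'=1$ outside $I_1$. Fix a 1-form $\varsigma$ on $S^2$ with $d\varsigma=\omega$ outside $D_1$.

Given $1\le\sigma<\sigma+\delta\le5$, choose a cut-off $\chi_D$ equal to 1 on $D_\sigma$ and supported in $D_{\sigma+\delta/2}$, with $|d\chi_D|^2\le c_0\delta^{-2}\chi_D$. Choose $\chi_I$ likewise, and put $\chi=\chi_D+\chi_I$. With $\kappa$ a small fixed multiple of $\delta^2$, define closed forms
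$$\upsilon=\chi_I\,dt+\kappa\,d(\chi_D^2\varphi),\qquad\vartheta=\chi_D\,\omega+\kappa\,d(\chi_I^2\varsigma),\qquad\Theta=ds\wedge\upsilon+\vartheta .$$

Let $p_1$ and $p_2$ be the coefficients of $\omega$ and $ds\wedge dt$ in $\Theta$. They obey
$$\tfrac12(\chi_D+\kappa\chi_I^2)\le p_1\le c_0\chi,\qquad\tfrac12(\chi_I+\kappa\chi_D^2)\le p_2\le c_0\chi .$$
The other coefficients are at most $c_0\kappa\delta^{-1}(\chi_D^{3/2}+\chi_I^{3/2})$. By (7.2), and modulo the same error terms, they contribute to $T\wedge\Theta$ at most
$$\tfrac14(\chi_D\mathcal E_1+\chi_I\mathcal E_2)+c_0\kappa^2\delta^{-2}\chi^2\mathcal E .$$
For small $\kappa/\delta^2$ this is absorbed by $p_1\mathcal E_1+p_2\mathcal E_2$, up to a multiple of $\mathcal E_\beta$. For $\sigma+\delta\le4$ we obtain the pointwise inequality
$$c_0^{-1}\delta^2\chi^2\mathcal E\le T\wedge\Theta-\tfrac12(p_1+p_2)F\wedge F+c_0\delta^{-2}\mathcal E_\beta .\tag{7.3}$$

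*Step 4.* Take $\sigma=3$ and $\delta=1$, and integrate (7.3) over a constant $s$ slice of $K_4$. The integral of $T\wedge\upsilon$ vanishes, since $T$ is closed and has integral zero on spheres. Each term of $T\wedge\vartheta$ and of $F\wedge F$ contains a factor $e$ or $\nabla_s\alpha$, so these contribute at most $c_0\chi(\mathcal G\mathcal E)^{1/2}$. Hence
$$\int_{\{s\}\times K_3}\mathcal E\le c_0\int_{\{s\}\times K_4}(\mathcal G+\mathcal E_\beta).\tag{7.4}$$

Call an integer $j$ *quiet* if $\int_{[j-2,j+2]\times K}\mathcal G\le\varepsilon_1$. Rescale a ball of radius $R^{-1/2}$ to unit size, and divide $\Psi$ by $R^{1/2}$. This preserves $\int\mathcal E$. The rescaled spinor is bounded, and near a quiet integer the curvature is bounded in $L^2$. So elliptic regularity bounds the derivative of $|\alpha|^2/R$ on the rescaled ball.

By (7.1) and (7.4), $\nu/R$ is small in $L^2$ on that ball. So for a suitably small fixed $\varepsilon_1$,
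$$|\nu|\le R/10\quad\text{on }[j-1,j+1]\times K_2\text{ whenever }j\text{ is quiet.}$$
For a solution of (2.1), every $j$ is quiet. This proves the first assertion.

For an instanton, all but finitely many integers are quiet. So it suffices to show that the number $n'$ of zeros on $[j,j']\times\gamma$ is nonnegative when $j<j'$ are consecutive quiet integers. The hypothesis gives $j'-j\le c_0R^2$. Put
$$\mathsf E(\sigma)=R^{-1}+R^{-2}\int_{[j-1,j'+1]\times K_\sigma}\mathcal E .$$
By (7.1) and (7.4), $\mathsf E(2)\le c_0\varepsilon_0+2R^{-1}$. We may assume that this is at most 1.

*Step 5.* Now let $\sigma+\delta\le2$. Let $\zeta(s)$ be a cut-off equal to 1 on $[j,j']$ and supported in $[j-\frac12,j'+\frac12]$. Abbreviate $\mathsf E=\mathsf E(\sigma+\delta)$. I claim that
$$\Big|\int\zeta\,(p_1+p_2)\,F\wedge F\Big|\le c_0\delta^{-c_0}R^2\,\mathsf E^{5/4}.\tag{7.5}$$

Write $\zeta(p_1+p_2)$ as a sum of functions $f$, each supported in the middle half of a ball of radius $\delta/c_0$, where the balls have bounded overlap. Let $\mathsf e$ be the integral of $\mathcal E$ over one such ball. There $F=da$ with $\|a\|_{L^2_1}\le c_0\mathsf e^{1/2}$. Thus $\int fF\wedge F=-\int\xi\wedge F$, where $\xi=df\wedge a$ obeys $\|\xi\|_{L^2_1}\le c_0\delta^{-c_0}\mathsf e^{1/2}$.

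Let $\xi_l$ be the mollification of $\xi$ at scale $l\le\delta/c_0$. In dimension four,
$$\|\xi-\xi_l\|_2\le c_0l\|\xi\|_{L^2_1},\qquad\|\xi_l\|_\infty\le c_0l^{-1}\|\xi\|_{L^2_1}.$$
Pair $\xi-\xi_l$ with $F$ directly. Pair $\xi_l$ with $F=R^{-1}(T-dJ)$, integrating by parts and using $|J|^2\le c_0R\,\mathcal E$. This gives
$$\Big|\int\xi\wedge F\Big|\le c_0\delta^{-c_0}\,\mathsf e\,\big(l+l^{-1}R^{-1}\mathsf e^{1/2}+R^{-1/2}\big).$$
Both $R^{-1}\mathsf e^{1/2}$ and $R^{-1/2}$ are at most $\mathsf E^{1/2}$. Take $l=\delta\,\mathsf E^{1/4}/c_0$ and sum over the balls to get (7.5).

*Step 6.* On the support of $d\zeta$ we have $T=-d(\nu J/|\alpha|^2)$ and $\int\mathcal E\le c_0$. Stokes' theorem therefore gives
$$\int\zeta\,T\wedge\Theta=2\pi Rn'\int\chi_D\,\omega+O(1).$$
Suppose that $n'<0$. Then this integral is at most $-R/c_0$. Integrate $\zeta$ times (7.3), and use (7.1) and (7.5). The result is
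$$\mathsf E(\sigma)\le c_0\delta^{-c_0}\,\mathsf E(\sigma+\delta)^{5/4}.$$

So the numbers $\mathsf E_k=\mathsf E(1+2^{-k})$ obey $\mathsf E_{k+1}\le c_0^{\,k+1}\mathsf E_k^{5/4}$. If $\mathsf E_0$ is small enough, induction gives $\mathsf E_k\le c_0^{-4k}\mathsf E_0$, as in De Giorgi's iteration. This is the case when $\varepsilon_0$ is small and $r$ is large. But $\mathsf E_k\ge R^{-1}$ for all $k$, a contradiction. Hence $n'\ge0$. ∎

### 7.2 Proof of Proposition 3.4

Steps 1 and 2 estimate the drop of $\mathfrak a$ across each move.

*Step 1: Local moves.* By Stokes' theorem and the Weitzenböck formula, the drop is $O(r)$ plus the integral of
$$rF\wedge w-\tfrac12F\wedge F+|\nabla\Psi|^2-(e+B)\cdot q+\tfrac14\mathrm{scal}\,|\Psi|^2 .$$
On $X'$, the forms $e$ and $B$ may be defined by any local frame. By (2.2), the integrand equals
$$|e|^2+|\nabla\Psi|^2-B\cdot q+\tfrac14\mathrm{scal}\,|\Psi|^2.$$

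Where $w=0$ we have $q=-e-B$. The integrand there is at least $\frac34|\Psi|^4+\frac14\mathrm{scal}|\Psi|^2\ge-\mathrm{scal}_-^2$, whose integral is independent of the neck lengths.

Let $\chi$ be a cut-off on $Z'$ that equals 1 on $K$ and on the support of $w$. Expand $\|D_A(\chi\Psi)\|^2\ge0$ on each slice. This shows that $\chi^2$ times the integrand has integral at least
$$\int\chi^2\mathcal G-c_0\int_{\operatorname{supp}\chi}\big(|\Psi||\nabla\Psi|+|\Psi|^2\big).$$
By Lemma 6.1, the drop is at least $\int_{[0,1]\times K}\mathcal G-c_0r^{3/2}$.

*Step 2: Slow moves.* Here the drop is at least
$$\int\mathcal G-\frac rL\int_0^L\Big|\int_ZF\wedge b_{s/L}\Big|\,ds-c_0r .$$
Choose closed forms $\upsilon_\tau$ from a finite set such that
$$\iint\big(|b_\tau\wedge w_\tau|-\upsilon_\tau\wedge w_\tau\big)_+\,d\tau<\varepsilon.$$
Each $\int F\wedge\upsilon_\tau$ is a topological constant. So we may replace $\pm b_\tau$ by $\pm b_\tau-\upsilon_\tau$ in the error term.

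By Lemma 6.1, the restriction of $F$ to the slices is $r\theta w-*e$, up to $o(r)$ in $L^1$. The error term is therefore at most
$$\varepsilon r^2+c_0rL^{-1/2}\|e\|_2+o(r^2),$$
with $c_0$ independent of $L$. If $L$ and then $r$ are large, the drop is at least $\frac12\int\mathcal G-2\varepsilon r^2$. The same forms $\upsilon_\tau$ serve for every segment of the path, in either direction.

*Step 3.* On product cylinders the drop is at least $\int\mathcal G$. Summing gives
$$\int_{\mathbb R\times K}\mathcal G\le2\big(\mathfrak a(\mathfrak c_-)-\mathfrak a(\mathfrak c_+)\big)+17\varepsilon r^2.$$
Take $\varepsilon=\varepsilon_0/18$. By Proposition 3.1, it suffices to show that $\mathfrak a(\mathfrak c_-)-\mathfrak a(\mathfrak c_+)\le o(r^2)$ for an instanton with $n<0$.

If no end is torsion, then $\mathfrak a^{\mathfrak f}=o(r^2)$ on all ends, by (3.1) and Proposition 3.2. The bound on the index then gives the required inequality.

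Otherwise $M$ is a torsion end, and $\mathfrak a$ is bounded at its critical points. The remaining ends are $Y_0$ and $P$. On them $\mathfrak a+4\pi(r-\pi)\mathrm x$ is gauge invariant, and it is $o(r^2)$ by Proposition 3.2. So
$$\mathfrak a(\mathfrak c_-)-\mathfrak a(\mathfrak c_+)=4\pi(r-\pi)n+o(r^2),$$
which suffices because $n<0$. ∎

## 8. Constructing paths of 2-forms

This section proves Proposition 3.3. Fix a metric, and use its Hodge star to identify 1-forms with 2-forms. Let $K'$ be a slightly larger version of $K$ on which $w$ and $w'$ are standard. Let $\mathcal X$ be the space of exact $L^2$ 2-forms that vanish on $K'$. Then $w+\mathcal X=w'+\mathcal X$.

The function $c(w,b)$ makes sense on $L^2\times L^2$. It is at most $\|w\|_2\|b\|_2$, so straight segments that are short in $L^2$ have small cost. It is also upper semicontinuous, being an infimum of continuous functions.

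*Step 1.* Let $\upsilon$ tame $w$. Choose a measurable field $\phi$ of positive definite symmetric endomorphisms with $\phi w=\upsilon$ almost everywhere. For $0<\tau\le1$ put
$$\phi_\tau=(\phi+\tau)(1+\tau\phi)^{-1}.$$
Then $\tau\le\phi_\tau\le\tau^{-1}$ and $\phi_1=1$. Let $w_\tau$ minimize $\langle\phi_\tau\,\cdot,\cdot\rangle_{L^2}$ on $w+\mathcal X$. This is a smooth path in $L^2$, and $w_1$ depends only on the affine space $w+\mathcal X$.

I claim that $w_\tau\to w$ as $\tau\to0$. The difference $\xi=w_\tau-w$ lies in $\mathcal X$, so it is orthogonal to both $\phi_\tau w_\tau$ and $\upsilon$. Since $\phi_\tau(w+\tau\upsilon)=\upsilon+\tau w$,
$$\langle\phi_\tau\xi,\xi\rangle=\langle\upsilon-\phi_\tau w,\xi\rangle=\tau\langle\phi_\tau\upsilon-w,\xi\rangle .$$
The Cauchy–Schwarz inequality and $\phi_\tau\ge\tau$ now give
$$\|\xi\|_2^2\le2\langle\tau\phi_\tau\upsilon,\upsilon\rangle+2\langle\tau\phi_\tau^{-1}w,w\rangle .$$
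Both $\tau\phi_\tau$ and $\tau\phi_\tau^{-1}$ are at most 1 and tend to 0 almost everywhere. The claim follows by dominated convergence.

*Step 2.* We show that $c(w_\tau,b)=0$ for every $b\in L^2$. The orthogonal complement of $\mathcal X$ is the closure of the sum of the closed 1-forms and the 1-forms supported in $K'$. So outside $K'$, the form $\phi_\tau w_\tau$ is an $L^2$ limit of smooth closed forms.

Now $\phi_\tau w_\tau\cdot w_\tau>0$ wherever $w_\tau\neq0$. Approximating a large multiple of $\phi_\tau w_\tau$ thus gives a closed form for which the integral defining $c$ is arbitrarily small outside $K'$.

Add to it a large multiple of the 1-form from Step 3 of Section 7.1, built for $K'$ with $\sigma$ close to 5. That form is closed and supported in $K'$. Its wedge product with $w_\tau$ is nonnegative, and is positive on all but an arbitrarily small part of $K'$. This makes the integral over $K'$ small as well.

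*Step 3.* Go straight from $w$ to $w_\tau$ with $\tau$ small, and then follow the path of Step 1 to $w_1$. Return to $w'$ by the same construction. This path in $L^2$ has arbitrarily small cost.

Apply de Rham's regularization operators to the difference between this path and $w$. They commute with $d$, enlarge supports arbitrarily little, and converge strongly to the identity on $L^2$. The result is a path of smooth forms, standard on $K$. Its cost is still small, by upper semicontinuity and dominated convergence. Correct the endpoint by a short straight segment, and reparametrize to remove the corners. ∎

This completes the proof of Theorem 1.1.
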